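\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\nm}[2]{\|#1\|_{(#2)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{tp}{Type}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of localization for $C^2$-cosine type potentials]{A short proof of localization for quasi-periodic Schr\"odinger operators on $\Z^d$ with $C^2$-cosine type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao, Shi and Zhang on Anderson localization, strong dynamical localization and H\"older continuity of the integrated density of states (IDS) for quasi-periodic Schr\"odinger operators on $\Z^d$ with asymmetric $C^2$-cosine type potentials. The proof is an induction, at a fixed energy, on matrices of size at most two, and it constructs no eigenvalue curves. It also gives exponential dynamical localization in expectation and the H\"older exponent $\frac12$ with no logarithmic loss.
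\end{abstract}
\maketitle

\section{Introduction}
A quasi-periodic (QP) Schr\"odinger operator with weak hopping is a perturbation of a diagonal matrix whose eigenvalues are dense in an interval, and any proof of localization has to control the resulting resonances. For $C^2$ potentials shaped like the cosine, this was first done on $\Z$ by Sinai \cite{Sin87} and Fr\"ohlich-Spencer-Wittwer \cite{FSW90}. Cao-Shi-Zhang \cite{CSZ24a} treated $\Z^d$, with no symmetry assumption, by a long induction on Rellich functions (eigenvalues of finite boxes, as functions of the phase). We show that their theorem, in a somewhat stronger form, follows from an elementary induction on the zeros of a $1\times1$ or $2\times2$ determinant.

\subsection{Main result}
Let $\T=\R/\Z$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. On $\ell^2(\Z^d)$, with standard basis $\{\bm e_x\}$, consider
\begin{equation}\label{model}
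H(\theta)=\varepsilon\Delta+v(\theta+x\cdot\omega)\delta_{x,y},\qquad \Delta(x,y)=\delta_{\|x-y\|_1,1},\qquad\theta\in\T.
\end{equation}
For $\tau>d$ and $\gamma>0$, we write $\omega\in{\rm DC}_{\tau,\gamma}$ if $\|x\cdot\omega\|\ge\gamma\|x\|_1^{-\tau}$ for all $x\in\Z^d\setminus\{0\}$. The function $v\in C^2(\T;\R)$ is of \emph{cosine type} if it has exactly two critical points $\theta_m,\theta_M$ and both are non-degenerate. In that case we can fix $\mu=\mu(v)>0$ with
\begin{equation}\label{mu}
|v'(\theta)|\ge\mu\min(\|\theta-\theta_m\|,\|\theta-\theta_M\|)\quad\text{for all }\theta\in\T.
\end{equation}
Let $H_{\Lambda_N}$ be the Dirichlet restriction of $H$ to $\Lambda_N=\{\|x\|_1\le N\}$. The IDS is the almost sure limit
$$\mathcal N(E)=\lim_{N\to\infty}\frac{\#\{\text{eigenvalues of $H_{\Lambda_N}(\theta)$ in }(-\infty,E]\}}{\#\Lambda_N}.$$

\begin{thm}[Main Theorem]\label{main}
Let $v$ be of cosine type and $\omega\in{\rm DC}_{\tau,\gamma}$. There is $\varepsilon_0=\varepsilon_0(v,d,\tau,\gamma)>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$.
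\begin{itemize}
\item[1.] For a.e.\ $\theta$, the spectrum of $H(\theta)$ is pure point and every eigenfunction decays exponentially.
\item[2.] For every $x\in\Z^d$,
\begin{equation}\label{EDL}
\int_\T\sup_{t\in\R}|\langle e^{itH(\theta)}\bm e_0,\bm e_x\rangle|\,d\theta\le e^{3-\|x\|_1}.
\end{equation}
Consequently, for every $q>0$,
$$\int_\T\sup_{t\in\R}\sum_{x\in\Z^d}(1+\|x\|_1)^q|\langle e^{itH(\theta)}\bm e_0,\bm e_x\rangle|\,d\theta<+\infty.$$
\item[3.] For all $E\in\R$ and $\eta>0$,
$$\mathcal N(E+\eta)-\mathcal N(E-\eta)\le20\sqrt{\eta/\mu}.$$
\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{CSZ24a}, which consists of item 1, the moment bound in item 2, and item 3 with right hand side $C(d)\eta^{1/2}\max(1,|\log\eta|^{16d})$. The constant $C(d)$ refers to the normalization of $v$ made in \cite[\S2]{CSZ24a}, under which one can take $\mu=3$. Without a normalization the constant must depend on $v$, as one sees by multiplying $H$ by a small number.
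\end{rem}

\begin{rem}
The proof does not describe the exceptional phases arithmetically. For even $v$, such a description is given in \cite{CSZ23}.
\end{rem}

\subsection{Previous works}
The argument of \cite{FSW90} needs $d=1$ and an even potential. Forman-VandenBoom \cite{FV21} dropped evenness by building a tree of Rellich functions and applying Cauchy interlacing. On $\Z^d$, Anderson localization was obtained along Sinai's lines by Chulaevsky-Dinaburg \cite{CD93} and Dinaburg \cite{Din97}. Cao-Shi-Zhang proved localization, dynamical localization and regularity of the IDS together, first for even potentials \cite{CSZ23} and then in general \cite{CSZ24a}. Their main obstacle was that two Rellich functions may touch when $d\ge2$. As far as we know, \cite{CSZ24a} has remained the only proof of the full statement. The recent localization theorems at a fixed Diophantine frequency \cite{CSZ26,WYZ26,GJ26} allow many critical points, but they require an analytic potential.

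The method closest to ours is that of Bourgain \cite{Bou00} for the almost Mathieu operator. He fixes the energy, takes Schur complements, and follows two complex zeros in the phase through simple and double resonances. This was developed for analytic potentials on $\Z^d$ in \cite{CSZ24b,CSZ26}, and our induction is a real-variable counterpart of it. For $d=1$, Wang-Zhang \cite{WZ15} gave a fixed-energy $C^2$ induction based on transfer matrices, and Xu-Ge-Wang \cite{XGW20} proved $\frac12$-H\"older continuity of the Lyapunov exponent in that setting. Bounds like \eqref{EDL} for the cosine potential on $\Z^d$ were derived from reducibility by Ge-You-Zhou \cite{GYZ19}.

\subsection{New ingredients of the proof}
Three choices account for the simplification.

\subsubsection{The determinant in place of the eigenvalues}
As in \cite{Sin87,FSW90}, a double resonance is modelled on the matrix
$$\begin{pmatrix}s_1\phi-E&b\\ b&-s_2\phi-E\end{pmatrix},\qquad s_1,s_2>0.$$
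Its ordered eigenvalues develop corners as $b\to0$. The second $\phi$-derivative of its determinant, however, equals $-2s_1s_2$ for every $b$. We propagate only this concavity. No lower bound on $b$ is needed, so collapsed gaps need no separate treatment and there is no interlacing argument.

\subsubsection{Deleting sites in place of choosing boxes}
We stay in infinite volume and delete one or two sites at each resonance. Thus there are no boundaries to deform around earlier resonances. Schur complements onto resonant sites are a familiar tool; see \cite{IM16,Imb17,DGL14}. Here the matrices of consecutive scales are Schur complements of the same operator, and a single Green's identity compares them in $C^2$.

\subsubsection{Removing energies in place of phases}
Two zeros with opposite slopes move in opposite directions as the energy increases. Hence they resonate through a given lattice vector only on a very short interval of energies. We discard these intervals, whose density of states measure is small. No tree of energy intervals and no compatibility between different energies is needed. The idea of neglecting energies by means of the density of states is borrowed from the duality approach \cite{JK16,AYZ17,GYZ19}.

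\subsection{Outline of the proof}
At each energy and scale we find at most two short arcs of phases. Deleting the sites attached to these arcs leaves an operator with an exponentially decaying inverse. The Schur complement at the deleted sites gives a determinant $D$ on each arc. Either $D$ is monotone on each arc, in opposite directions if there are two, or there is one arc and $D$ is strictly convex or concave on it. At the next scale we put back the sites where $D$ is not very small. Then either a double zero persists, or two simple zeros merge, or the zeros are simple and far from resonant. Counting deleted sites bounds the IDS, and their sparseness gives localization.

\subsection{Organization of the paper}
Three lemmas on Schur complements are stated in \S\ref{pre} and proved in the appendices. The induction occupies \S\ref{multi}, and Theorem \ref{main} is deduced in \S\ref{mainp}.

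\section{Preliminaries}\label{pre}
Throughout, $\varepsilon$ is small in terms of $v,d,\tau,\gamma$, and $C$ denotes constants depending only on these. Set
$$L_0=\tfrac13|\log\varepsilon|,\qquad L_n=10^{6n}L_0,\qquad\delta_n=e^{-\sqrt{L_n}},\qquad m_n=1+2^{-n},$$
so that $\delta_{n+1}=\delta_n^{1000}$. For each fixed $a>0$, the inequalities $CL_n^a\le\delta_n^{-1}$ and $\delta_n^{-a}\le e^{L_n}$ hold for all $n$ once $\varepsilon$ is small. We use finitely many such inequalities without comment. Short arcs of $\T$ are identified with real intervals.

\textbf{All distances and diameters in $\Z^d$ are measured in the norm $|x|=L_0\|x\|_1$.} Distinct sites are then at least $L_0$ apart, which lets one induction step serve for all scales. For a real matrix $X$ on $\Z^d$ and $0\le m\le2$, put
$$\nm Xm=\sup_y\sum_x|X(x,y)|e^{m|x-y|}.$$
This is a Banach algebra norm, increasing in $m$. By Schur's test it dominates the $\ell^2$ operator norm of a symmetric matrix. We write $X^*$ for the transpose.

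Let $A=A(\theta,E)=H(\theta)-E$ and $J=[-\|v\|_\infty-1,\|v\|_\infty+1]$. Unless stated otherwise, energies lie within distance $1$ of $J$. We have $\nm{\varepsilon\Delta}2=2de^{-L_0}$. The map $(\theta,E)\mapsto A$ is $C^2$ in the norm $\nm\cdot2$, with derivatives of order at most two bounded by $C$.

Let $P_S$ be the coordinate projection onto $S\subset\Z^d$. We denote by $G^S=G^S(\theta,E)$ the inverse of $P_{S^c}AP_{S^c}$ on $\ell^2(S^c)$, extended by zero. Thus $G^S$ is the Green's function with $S$ \emph{deleted}. Any bound on $G^S$ includes the assertion that it exists. Define
$$U^S=1-G^SA,\qquad F^S=A-AG^SA.$$
The symmetric matrix $F^S$ is the Schur complement of $A$ onto $S$. From $G^SAP_{S^c}=P_{S^c}$ we get
\begin{equation}\label{alg}
U^S=U^SP_S,\qquad P_SU^S=P_S,\qquad F^S=AU^S=(U^S)^*A=P_SF^SP_S.
\end{equation}
The matrices $G^{x+S}$ and $F^{x+S}$ at phase $\theta$ are the translates by $x$ of $G^S$ and $F^S$ at phase $\theta+x\cdot\omega$.

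Suppose that $\nm{G^S(\theta,E)}m\le K$, where $K\ge1$. By the Neumann series,
\begin{equation}\label{neu}
\nm{G^S(\theta,E')}m\le2K\quad\text{if }|E'-E|\le(2K)^{-1},
\end{equation}
and $G^S$ is $C^2$ near $(\theta,E)$. Derivatives are always taken with $S$ fixed. The formula $\partial G^S=-G^S(\partial A)G^S$ gives, at $(\theta,E)$,
\begin{equation}\label{der}
\nm{\partial_\theta^i\partial_E^jU^S}m+\nm{\partial_\theta^i\partial_E^jF^S}m\le CK^3\qquad(i+j\le2).
\end{equation}
It also gives $\partial_EF^S=-(U^S)^*U^S$, so that
\begin{equation}\label{mono}
\partial_EF^S(p,p)\le-1\qquad(p\in S).
\end{equation}
For a scalar function $g$, we write $g=O_2(\rho)$ if $|\partial_\theta^i\partial_E^jg|\le\rho$ for $i+j\le2$ at the points under discussion. The $Q\times Q$ submatrix of $X$ is denoted by $X_Q$, and $\det X_\emptyset=1$.

The first lemma puts deleted sites back.

\begin{lem}[Schur's formula]\label{schur}
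Let $\nm{G^S}m\le K$ with $K\ge1$. Let $Q\subset S$ satisfy $\#Q\le2$ and $|\det F^S_Q|\ge\lambda$, where $0<\lambda\le1$. Then, with $(F_Q^S)^{-1}$ extended by zero,
$$\nm{G^{S\setminus Q}}m\le CK^3\lambda^{-1},\qquad F^{S\setminus Q}=F^S-F^S(F^S_Q)^{-1}F^S.$$
\end{lem}

The second is a form of the covering argument that goes back to \cite{FS83}. Here $\triangle$ is the symmetric difference.

\begin{lem}[Patching]\label{patch}
Suppose that for each $y\notin S$ there is a set $S_y$ with $\nm{G^{S_y}}m\le K$ and $\dist(y,S\triangle S_y)\ge\ell>0$. If $0\le m'\le m$ and $4\nm AmKe^{-(m-m')\ell}\le1$, then $\nm{G^S}{m'}\le2K$.
\end{lem}

The third says that the Schur complement hardly depends on distant deletions.

\begin{lem}[Comparison]\label{comp}
Let $\nm{G^S}1,\nm{G^{S'}}1\le K$ with $K\ge1$. If $p,q\in S\cap S'$ and $\dist(p,S\triangle S')\ge\ell$, then
$$F^S(p,q)-F^{S'}(p,q)=O_2(CK^6e^{-\ell}).$$
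\end{lem}

We quote two textbook facts; see \cite[\S5 and \S7]{Kir08}. Let $\nu_{\theta,x}$ be the spectral measure of $H(\theta)$ and $\bm e_x$, and let $\nu=d\mathcal N$. First, for every Borel set $\mathcal E$ and every $x$,
\begin{equation}\label{dos}
\nu(\mathcal E)=\int_\T\nu_{\theta,x}(\mathcal E)\,d\theta.
\end{equation}
Second (Schnol's lemma), each $\nu_{\theta,x}$ is carried by the set of $E$ for which $H(\theta)u=Eu$ has a nonzero polynomially bounded solution.

\section{Multi-scale analysis}\label{multi}
In this section the energy $E\in J$ is fixed.

\subsection{Induction definitions and propositions}
A \emph{cell} of scale $n$ is a pair $(\alpha,B)$ with $\alpha\in\T$, $B\subset\Z^d$ and $\operatorname{diam}B\le L_n$. We consider two types of families of cells, each with its own radius $r$.

\begin{tp}
At most two cells (possibly none), called \emph{simple}, each with $\#B=1$. The radius is $r=\delta_n^5$.
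\end{tp}
\begin{tp}
One cell, called \emph{double}, with $\#B\in\{1,2\}$. The radius is $r=\delta_n$.
\end{tp}

Given a phase $\theta$, a cell $(\alpha,B)$ and $x\in\Z^d$, the \emph{offset} of $x+B$ is $\|\theta+x\cdot\omega-\alpha\|$. We call $x+B$ a \emph{block} at $\theta$ if its offset is at most $5r$, and a \emph{resonant block} if its offset is at most $r$. A set is \emph{admissible} at $\theta$ if it is a union of blocks that includes all the resonant ones.

If $x+B$ and $x'+B$ are different blocks of one cell, then $\|(x-x')\cdot\omega\|\le10\delta_n$. The Diophantine condition, which is used nowhere else, gives
\begin{equation}\label{dio}
\dist(x+B,x'+B)\ge\Big(\frac{\gamma}{10\delta_n}\Big)^{1/\tau}-L_n\ge L_{n+2}.
\end{equation}
A family of either type is an \emph{$n$-frame} at $E$ if it satisfies the three hypotheses below.

\begin{hp}\label{h1}
At every $\theta$, blocks of different cells are at least $L_n$ apart.
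\end{hp}

\begin{hp}\label{h2}
If $S$ is admissible at $\theta$, then $\nm{G^S(\theta,E)}{m_n}\le\delta_n^{-9}$.
\end{hp}

To state the last hypothesis, fix a cell $(\alpha,B)$ and put $I=[\alpha-2r,\alpha+2r]$. Let $R$ be the union of all blocks at the phase $\alpha$ with offset at most $3r$. This one set is admissible at every phase $\phi\in I$. By \eqref{dio} and Hypothesis \ref{h1},
\begin{equation}\label{ref}
B\subset R,\qquad\dist(B,R\setminus B)\ge L_n.
\end{equation}
For $\phi\in I$ and $|E'-E|\le\delta_{n+1}$ we have $\nm{G^R(\phi,E')}{m_n}\le2\delta_n^{-9}$ by \eqref{neu}, and we define
$$M(\phi,E')=F^R(\phi,E')_B,\qquad D=\det M.$$
By \eqref{der}, on this rectangle
\begin{equation}\label{Gam}
\text{$D$ and the entries of $M$ are }O_2(\Gamma),\qquad\Gamma:=\delta_n^{-100}=\delta_{n+1}^{-1/10}.
\end{equation}
Derivatives in $\phi$ are denoted by primes, and an omitted energy argument is $E$.

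\begin{hp}\label{h3}
For a simple cell, $|D'|\ge\delta_n^3$ on $I$. If there are two simple cells, their derivatives $D'$ have opposite signs. For a double cell,
\begin{equation}\label{morse}
\min_I|D''|\ge\delta_n^3+\frac\mu2\max_I|\partial_ED|,
\end{equation}
and $D''<0$ if $\#B=2$.
\end{hp}

The last term of \eqref{morse} serves only to get the sharp form of the IDS bound. Replacing $(\alpha,B)$ by $(\alpha+p\cdot\omega,B-p)$ leaves blocks and offsets unchanged and translates the argument of $M$. We may therefore take $B=\{0\}$ in the simple cells of a given frame.

\begin{prop}\label{induc}
For every $E\in J$ and $n\ge0$ there is an $n$-frame at $E$.
\end{prop}

\subsection{The initial scale}
By \eqref{mu}, $|v''|\ge\mu$ at the critical points, and
\begin{equation}\label{var}
\text{$v$ varies by at least $\mu\ell^2/4$ on any arc of length $\ell$ on which it is monotone.}
\end{equation}
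Write $\delta=\delta_0$ and $Z=\{\phi\in\T:|v(\phi)-E|\le\delta^8\}$.

Suppose first that $|v'(\beta)|\le\delta^2$ for some $\beta\in Z$. Then $\beta$ is within $\delta^2/\mu$ of a critical point $\theta_c$, so $|v-v(\theta_c)|\le C\delta^4$ on $Z$. By \eqref{var}, $Z\subset[\beta-\delta,\beta+\delta]$. We take the double cell $(\beta,\{0\})$. By continuity, $|v''|\ge\frac9{10}\mu$ on its interval $I$.

Otherwise $|v'|>\delta^2$ on $Z$. Then $Z$ has at most one component in each of the two monotonicity arcs, of length at most $2\delta^6$. We choose a point $\beta$ in each component and take the simple cells $(\beta,\{0\})$. On the arcs $[\beta-5\delta^5,\beta+5\delta^5]$ we have $|v'|\ge\delta^2/2$. If there are two such arcs, the signs of $v'$ on them are opposite. Hence the arcs are disjoint, which gives Hypothesis \ref{h1}.

In both cases $|v(\theta+x\cdot\omega)-E|>\delta^8$ for $x$ outside an admissible set. Since $\nm{\varepsilon\Delta}2\le\delta^8/2$, Hypothesis \ref{h2} follows from the Neumann series. Finally $G^{\Z^d}=0$ and $F^{\Z^d}=A$. Lemma \ref{comp} with $S=R$, $S'=\Z^d$ and $\ell=L_0$ gives $D=v-E+O_2(\delta^4)$ on $I$, and Hypothesis \ref{h3} follows.

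\subsection{Green's function estimates}
The next estimate is used both in the induction step and in \S\ref{mainp}.

\begin{prop}\label{green}
Fix an $n$-frame at $E$, a phase $\theta$, an energy $E'$ with $|E'-E|\le\delta_{n+1}$, and $0<\lambda\le1$. Let $\widehat S$ be admissible at $\theta$, with all its blocks of offset at most $2r$, and let $S\subset\widehat S$. Suppose that every block $x+B$ of $\widehat S$ satisfies
\begin{equation}\label{nonres}
|\det M_Q(\theta+x\cdot\omega,E')|\ge\lambda,\qquad\text{where }Q=\{p\in B:x+p\notin S\}.
\end{equation}
Put $K=\delta_n^{-28}\lambda^{-1}$ and $m=m_n-2L_n^{-1}\log K$. If $m\ge0$, then $\nm{G^S(\theta,E')}m\le K$.
\end{prop}

\begin{proof}
Let $y\notin S$. If $\dist(y,\widehat S)\ge L_n/2$, put $S_y=\widehat S$. Otherwise $y$ is within $L_n/2$ of a block $x+B$ of $\widehat S$, and we put $S_y=x+(R\setminus Q)$. This set agrees with $S$ on $x+B$, and all other points of either set are at least $L_n$ away from $x+B$. So $\dist(y,S\triangle S_y)\ge L_n/2$ in both cases.

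Hypothesis \ref{h2}, \eqref{neu} and Lemma \ref{schur} give
$$\nm{G^{S_y}(\theta,E')}{m_n}\le C\delta_n^{-27}\lambda^{-1}=C\delta_nK.$$
Since $e^{-(m_n-m)L_n/2}=K^{-1}$, Lemma \ref{patch} applies and yields $\nm{G^S}m\le2C\delta_nK\le K$.
\end{proof}

\subsection{Construction of the next length scale}
Fix an $n$-frame, with $B=\{0\}$ in its simple cells. In this subsection $\delta=\delta_{n+1}$, so that $\Gamma=\delta^{-1/10}$. For each cell put
$$Z=\{\phi\in[\alpha-r,\alpha+r]:|D(\phi)|\le\delta^8\}.$$
Since $6\delta\le r$, the $6\delta$-neighborhood of $Z$ lies in $I$.

\subsubsection{The new cells}\label{cells}
There are three cases.

\smallskip
\textbf{Case 1} (a double zero persists). \emph{For some cell and some $\beta\in Z$, we have $|D'(\beta)|\le\delta^2$.} By Hypothesis \ref{h3} the cell is double. For $\phi\in I$ with $|\phi-\beta|\ge\delta$, Taylor's formula gives
$$|D(\phi)|\ge\tfrac12\delta_n^3|\phi-\beta|^2-\delta^2|\phi-\beta|-\delta^8>\delta^8.$$
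Hence $Z\subset[\beta-\delta,\beta+\delta]$. The new family is the double cell $(\beta,B)$.

\smallskip
Outside Case 1, $|D'|>\delta^2$ on each $Z$. Now $D$ is monotone for a simple cell, and strictly convex or concave for a double cell. So the sets $Z$ have at most two components in total, each of length at most $2\delta^6$. If there are two, the signs of $D'$ on them are opposite. Choose a point $\beta$ in each component, and put $I_\beta=[\beta-5\delta^5,\beta+5\delta^5]$. By \eqref{Gam},
\begin{equation}\label{near}
|D'|\ge\delta^2/2,\qquad|D|\le6\Gamma\delta^5\qquad\text{on }I_\beta.
\end{equation}
In particular, two intervals $I_\beta$ from the same cell are disjoint. The following lemma shows that one site is enough to carry a simple zero.

\begin{lem}\label{one}
For each $\beta$ there is $p\in B$ such that, with $Q=B\setminus\{p\}$ and $f=D/\det M_Q$,
$$|\det M_Q|\ge\delta^3,\qquad|f'|\ge2\delta^3\qquad\text{on }I_\beta.$$
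If there are two points $\beta$, the two derivatives $f'$ have opposite signs.
\end{lem}

\begin{proof}
If $\#B=1$, then $f=D$ and everything has been shown. Let $\#B=2$. Write $M=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$, ordering the sites so that $|a(\beta)|\le|c(\beta)|$, and let $p$ be the first site. Then $\det M_Q=c$. At $\beta$ we have $b^2=ac-D\le c^2+\delta^8$, and therefore
$$\delta^2<|D'|=|a'c+ac'-2bb'|\le4\Gamma(|c|+\delta^4).$$
With \eqref{Gam}, this gives $|c|\ge\delta^2/(5\Gamma)\ge\delta^3$ on $I_\beta$. By \eqref{near}, $|Dc'/c|\le30\Gamma^3\delta^3\le\delta^2/4$ there. Thus
$$f'=\frac{D'-Dc'/c}{c}$$
has the sign of $cD'$, and $|f'|\ge\delta^2/(4\Gamma)\ge2\delta^3$.

Suppose that there are two points $\beta_1<\beta_2$. Since $D$ is concave, it increases on $I_{\beta_1}$ and decreases on $I_{\beta_2}$. By \eqref{near}, $D\ge\delta^7/2-\delta^8>0$ at $\beta_1+\delta^5$ and at $\beta_2-\delta^5$. By concavity, $D>0$ on the closed interval between these points. So $M$ is definite on that interval, and all its diagonal entries there have one sign. Hence the entries $c$ chosen at $\beta_1$ and at $\beta_2$ have the same sign, while the signs of $D'$ are opposite.
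\end{proof}

\textbf{Case 2} (two simple zeros merge). \emph{There are two simple cells, they give points $\beta_1,\beta_2$, and}
$$\|\beta_1+k\cdot\omega-\beta_2\|\le\delta/2\quad\text{\emph{for some} }|k|\le L_{n+1}.$$
Hypothesis \ref{h1} at $\theta=\beta_1$ shows that $|k|\ge L_n$. The new family is the double cell $(\beta_1,\{0,k\})$.

\smallskip
\textbf{Case 3} (the zeros are separated). \emph{Neither Case 1 nor Case 2 holds.} The new family consists of the simple cells $(\beta,\{p\})$ given by Lemma \ref{one}, one for each $\beta$.

\smallskip
The new radius is $\delta$ in Cases 1 and 2, and $\delta^5$ in Case 3. The old blocks at a phase $\theta$ are pairwise disjoint, and the construction gives the following relations between old and new blocks at $\theta$.
\begin{itemize}
\item[\textbf{(a)}] A new block is an old block in Case 1, and a union of two old blocks in Case 2. In Case 3 it is the site $x+p$ of an old block $x+B$ with $\theta+x\cdot\omega\in I_\beta$. All these old blocks have offset at most $r+6\delta\le2r$.
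\item[\textbf{(b)}] Every old block $x+B$ with $\theta+x\cdot\omega\in Z$ meets a new resonant block. For the second cell in Case 2, that block is $\{x-k,x\}$, whose offset is at most $\delta/2+2\delta^6\le\delta$.
\end{itemize}

\subsubsection{Verification of the induction hypotheses}\leavevmode

\smallskip
\emph{Hypothesis \ref{h1}.} Only Case 3 with two new cells needs an argument. If both come from one double cell, their blocks lie in different old blocks of that cell, because the intervals $I_\beta$ are disjoint. Then \eqref{dio} applies. If they come from two simple cells, let $\{x\}$ and $\{y\}$ be blocks of the first and the second new cell. Then $\|\beta_1+(y-x)\cdot\omega-\beta_2\|\le10\delta^5$. As Case 2 fails, $|x-y|>L_{n+1}$.

\smallskip
\emph{Hypothesis \ref{h2}.} Let $S$ be admissible at $\theta$ for the new family. Let $\widehat S$ be the union of the old blocks that are resonant or meet $S$. By \textbf{(a)}, $S\subset\widehat S$ and all blocks of $\widehat S$ have offset at most $2r$.

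We check \eqref{nonres} with $\lambda=\delta^8$. If a block $x+B$ of $\widehat S$ misses $S$, then it is resonant, and $\theta+x\cdot\omega\notin Z$ by \textbf{(b)}. So $Q=B$ and $|D(\theta+x\cdot\omega)|>\delta^8$. If it meets $S$, then by \textbf{(a)} either $Q=\emptyset$, or Lemma \ref{one} gives $|\det M_Q|\ge\delta^3$. Proposition \ref{green} now gives the claim, since
$$K=\delta_n^{-28}\delta^{-8}\le\delta^{-9},\qquad m\ge m_n-18000\,L_n^{-1/2}\ge m_{n+1}.$$

\smallskip
\emph{Hypothesis \ref{h3}.} Let $\widetilde R,\widetilde I,\widetilde M,\widetilde D$ belong to a new cell, and let $\phi\in\widetilde I$. We apply Lemma \ref{comp} with $K=\delta^{-9}$ and $\ell=L_n$. Its distance condition will follow each time from \eqref{ref} at the scales $n$ and $n+1$. The error it gives in each matrix entry is $O_2(e^{-L_n/2})$. By \eqref{Gam}, the resulting error in a determinant is $O_2(\delta^4)$.

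In Case 1, compare $\widetilde R$ with $R$. This gives $\widetilde D=D+O_2(\delta^4)$. The sign of the second derivative is preserved, and \eqref{morse} holds at scale $n+1$ because $\delta_n^3-(1+\mu)\delta^4\ge\delta^3$.

In Case 2, let $R_i,D_i$ belong to the two old cells, and recall that $|k|\ge L_n$. Compare $\widetilde R$ with $R_1$ at the site $0$, and with $k+R_2$ at the site $k$. The off-diagonal entry of $\widetilde M$ is $O_2(C\delta^{-27}e^{-|k|})$ by \eqref{der}. Therefore
$$\widetilde D=g+O_2(\delta^4),\qquad g(\phi,E')=D_1(\phi,E')D_2(\phi+k\cdot\omega,E').$$
On $\widetilde I$, at the energy $E$, both factors are at most $3\Gamma\delta$ in absolute value. Their slopes have opposite signs, so
$$g''\le-2\delta_n^6+6\Gamma^2\delta,\qquad|\partial_Eg|\le6\Gamma^2\delta.$$
Since $\Gamma^2\delta=\delta_n^{800}$, we obtain $-\widetilde D''\ge\delta_n^6\ge\delta^3+\frac\mu2\max_{\widetilde I}|\partial_E\widetilde D|$.

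In Case 3, take $Q$ and $f$ from Lemma \ref{one}. Lemma \ref{schur} gives $\nm{G^{R\setminus Q}}1\le C\delta_n^{-27}\delta^{-3}\le\delta^{-9}$ and $F^{R\setminus Q}(p,p)=f$. Comparing $\widetilde R$ with $R\setminus Q$, we get $\widetilde D=f+O_2(\delta^4)$. Thus $|\widetilde D'|\ge\delta^3$, with opposite signs if there are two cells.

\smallskip
The new family is an $(n+1)$-frame, and Proposition \ref{induc} is proved.\qed

\section{Proof of main Theorem}\label{mainp}
We start with item 3, which is used in the proofs of the other two.

\subsection{$\frac12$-H\"older regularity of IDS}
As in \cite{Bou00,CSZ24a}, we count eigenvalues by counting deleted sites.

\begin{lem}\label{count}
Let $E\in\R$ and $\eta>0$. Suppose that for each $\theta$ there is a set $S(\theta)$ such that $G^{S(\theta)}(\theta,E')$ exists whenever $|E'-E|\le\eta$. If $\mes\{\theta:y\in S(\theta)\}\le\sigma$ for every $y$, then $\mathcal N(E+\eta)-\mathcal N(E-\eta)\le\sigma$.
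\end{lem}

\begin{proof}
We claim that $H_{\Lambda_N}(\theta)$ has at most $\#(S(\theta)\cap\Lambda_N)+\#(\Lambda_N\setminus\Lambda_{N-1})$ eigenvalues in $[E-\eta,E+\eta]$. Otherwise the span of the corresponding eigenvectors contains a unit vector $u$ supported in $\Lambda_{N-1}\setminus S(\theta)$. It satisfies $\|(H-E)u\|=\|(H_{\Lambda_N}-E)u\|\le\eta$. So the restriction of $H$ to $S(\theta)^c$ has spectrum in $[E-\eta,E+\eta]$, contrary to the assumption. Now divide by $\#\Lambda_N$, integrate in $\theta$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of item 3]
If $\eta>\delta_1$, take $S(\theta)=\{x:|v(\theta+x\cdot\omega)-E|\le3\eta\}$. Since $2d\varepsilon\le\eta$, the Green's functions in Lemma \ref{count} exist by the Neumann series. By \eqref{var} we may take $\sigma=2\sqrt{24\eta/\mu}\le10\sqrt{\eta/\mu}$.

Otherwise $\delta_{n+2}<\eta\le\delta_{n+1}$ for some $n\ge0$. We may assume $E\in J$, since for other $E$ the interval $[E-\eta,E+\eta]$ misses the spectrum. Take an $n$-frame at $E$. If it is of Type 1, put $\lambda=\Gamma\eta$. If it is of Type 2, put $\kappa=\min_I|D''|$ and $\lambda=3\kappa\eta/\mu$. In both cases $\delta_{n+2}^2\le\lambda\le1$, and
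\begin{equation}\label{move}
|D(\phi,E')-D(\phi,E)|\le\lambda\qquad(\phi\in I,\ |E'-E|\le\eta).
\end{equation}
For Type 1 this follows from \eqref{Gam}. For Type 2, \eqref{morse} and \eqref{Gam} bound the left side by $2\kappa\eta/\mu+\Gamma\eta^2$, and $\Gamma\eta\le\delta_n^{900}\le\kappa/\mu$.

For each cell let $X=\{\phi\in I:|D(\phi,E)|\le2\lambda\}$. For a simple cell,
$$\mes X\le4\lambda\delta_n^{-3}\le4\Gamma^2\eta\le\sqrt{\eta/\mu}.$$
For a double cell, $D$ varies by at least $\kappa\ell^2/2$ on any interval of length $\ell$ on which it is monotone. As $X$ is a union of at most two such intervals,
$$\mes X\le2\sqrt{8\lambda/\kappa}\le10\sqrt{\eta/\mu}.$$

Let $\widehat S$ be the union of all resonant blocks at $\theta$, and let $S(\theta)$ be the union of those with $\theta+x\cdot\omega\in X$. By \eqref{move}, the remaining ones satisfy \eqref{nonres} whenever $|E'-E|\le\eta$. Proposition \ref{green} applies, because $K\le\delta_{n+2}^{-3}$ gives $m\ge0$. The sets $B$ of a frame have at most two sites in total, so Lemma \ref{count} applies with $\sigma=20\sqrt{\eta/\mu}$.
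\end{proof}

\subsection{Anderson localization}
For a polynomially bounded function $u$ on $\Z^d$, put
$$u^\sharp(z)=\sum_we^{-|z-w|/4}|u(w)|\ \ge\ |u(z)|.$$
Both kinds of localization will follow from the next proposition. Its conclusion is a bound of the type introduced in \cite{GK06}, and we reach it through a two-point alternative as in \cite{DK89}.

\begin{prop}\label{two}
For each $n\ge0$ there is a compact set $\mathcal E_n$, with $\nu(\mathcal E_n)\le e^{-L_n/25}$, that has the following property. If $\theta\in\T$, $E\in J\setminus\mathcal E_n$, and $u$ is a polynomially bounded solution of $H(\theta)u=Eu$, then
\begin{equation}\label{prod}
|u(x)u(y)|\le e^{-|x-y|/16}u^\sharp(x)u^\sharp(y)\qquad\text{for }4L_n\le|x-y|\le4L_{n+1}.
\end{equation}
\end{prop}

\begin{proof}
Put $\lambda=e^{-L_n/10}$. Cover $J$ by at most $C\delta_{n+1}^{-1}$ intervals $[E_0-\delta_{n+1},E_0+\delta_{n+1}]$ with $E_0\in J$, and fix an $n$-frame at each $E_0$.

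\emph{The exceptional energies.} Suppose that the frame at $E_0$ has two simple cells $(\alpha_\pm,\{0\})$, labelled so that $\pm D_\pm'>0$. Since $\Gamma\delta_{n+1}<\delta_n^3$, these signs persist for $|E-E_0|\le\delta_{n+1}$. For $k\in\Z^d$, let $\mathcal E(E_0,k)$ be the compact set of such $E$ for which
\begin{equation}\label{dr}
|D_+(\phi,E)|\le\lambda\quad\text{and}\quad|D_-(\phi+k\cdot\omega,E)|\le\lambda
\end{equation}
for some $\phi$ in the arc $I_+\cap(I_--k\cdot\omega)$.

This set has diameter at most $2\lambda$. Indeed, let $(\phi_1,E_1)$ and $(\phi_2,E_2)$ satisfy \eqref{dr} with $E_2>E_1+2\lambda$. By \eqref{mono},
$$D_+(\phi_2,E_1)>\lambda\ge D_+(\phi_1,E_1),\qquad D_-(\phi_2+k\cdot\omega,E_1)>\lambda\ge D_-(\phi_1+k\cdot\omega,E_1).$$
The first inequality forces $\phi_2>\phi_1$ and the second forces $\phi_2<\phi_1$, a contradiction.

Let $\mathcal E_n$ be the union of the sets $\mathcal E(E_0,k)$ over all such $E_0$ and all $|k|\le6L_{n+1}$. By item 3,
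$$\nu(\mathcal E_n)\le C\delta_{n+1}^{-1}L_{n+1}^d\sqrt\lambda\le e^{-L_n/25}.$$

\emph{The estimate.} Let $E\in J\setminus\mathcal E_n$, and use the frame at an $E_0$ with $|E-E_0|\le\delta_{n+1}$. Let $\widehat S$ be the union of the resonant blocks at $\theta$, and let $S$ be the union of those with $|D(\theta+x\cdot\omega,E)|\le\lambda$. Proposition \ref{green} applies with $K=\delta_n^{-28}e^{L_n/10}$ and $m\ge3/4$. It gives
$$\nm{G^S}{3/4}\le K,\qquad\nm{U^S}{3/4}\le CK\le e^{L_n/8}.$$

Each block of $S$ has diameter at most $L_n$. Different blocks of $S$ are more than $6L_{n+1}$ apart: by \eqref{dio} if they belong to one cell, and because $E\notin\mathcal E_n$ otherwise. Let $x,y$ be as in \eqref{prod}, and put $\rho=|x-y|/4\in[L_n,L_{n+1}]$. No two points of $S$ have distance between $2\rho$ and $6\rho$. So one of the points $x,y$, call it $z$, satisfies $\dist(z,S)\ge\rho$.

Since $Au=0$ and $G^S$ decays exponentially, $u=U^Su=U^SP_Su$. Hence
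$$|u(z)|\le e^{L_n/8}\sum_{w\in S}e^{-3|z-w|/4}|u(w)|\le e^{\rho/8-\rho/2}u^\sharp(z)\le e^{-|x-y|/16}u^\sharp(z).$$
At the other point we use $|u|\le u^\sharp$.
\end{proof}

\begin{proof}[Proof of item 1]
Let $\mathcal E_\infty=\limsup_n\mathcal E_n$. By the Borel-Cantelli lemma, $\nu(\mathcal E_\infty)=0$. By \eqref{dos}, for a.e.\ $\theta$ we have $\nu_{\theta,x}(\mathcal E_\infty)=0$ for all $x$. Fix such a $\theta$.

Let $u$ be a polynomially bounded solution at an energy $E\in J\setminus\mathcal E_\infty$, with $u(y)\ne0$ for some $y$. Then \eqref{prod} holds for all $x$ with $|x-y|$ large. As $u^\sharp$ is polynomially bounded, $u$ decays exponentially. By Schnol's lemma, all spectral measures are therefore carried by the countable set of eigenvalues, so the spectrum is pure point. No eigenvalue lies in $\mathcal E_\infty$, since each one is an atom of some $\nu_{\theta,x}$. Thus every eigenfunction decays exponentially.
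\end{proof}

\subsection{Dynamical localization}
\begin{proof}[Proof of item 2]
The bound \eqref{EDL} is trivial for $\|x\|_1\le3$. For other $x$, choose $n$ with $4L_n\le|x|\le4L_{n+1}$. For a.e.\ $\theta$ there is an orthonormal basis of eigenfunctions $\psi_j$, with eigenvalues $E_j\in J$. Since $\sum_j|\psi_j(w)|^2=1$, Minkowski's inequality gives
$$\Big(\sum_j\psi_j^\sharp(z)^2\Big)^{1/2}\le\sum_we^{-|w|/4}\le2.$$
Separate the $E_j$ in $\mathcal E_n$ from the rest, apply \eqref{prod} to the latter, and use the Cauchy-Schwarz inequality in both sums. This gives
$$\sup_t|\langle e^{itH(\theta)}\bm e_0,\bm e_x\rangle|\le\sum_j|\psi_j(0)\psi_j(x)|\le\nu_{\theta,0}(\mathcal E_n)^{1/2}+4e^{-|x|/16}.$$
By \eqref{dos} and Jensen's inequality, the integral of the right side over $\theta$ is at most $e^{-L_n/50}+4e^{-|x|/16}$. Now $L_n\ge|x|/(4\cdot10^6)$ and $|x|=L_0\|x\|_1$, so this is at most $e^{-\|x\|_1}$ for small $\varepsilon$. This proves \eqref{EDL}. Multiplying by $(1+\|x\|_1)^q$ and summing over $x$ gives the moment bound.
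\end{proof}

\appendix
\section{Proof of Lemma \ref{schur}}
We may assume $Q\ne\emptyset$. Drop the superscript $S$, and put $\Lambda=S^c\cup Q$ and $X=G+UF_Q^{-1}U^*$. The matrix $X$ is symmetric and, by \eqref{alg}, supported in $\Lambda\times\Lambda$. Also $AG=1-U^*$, $P_\Lambda U^*=P_QU^*$ and $P_\Lambda F=P_QF$. Therefore
$$P_\Lambda AX=P_\Lambda-P_QU^*+P_QFF_Q^{-1}U^*=P_\Lambda.$$
The norms $\nm\cdot m$ of $U$, $U^*$ and $F$ are at most $CK$. The adjugate of a $2\times2$ matrix is obtained by swapping the diagonal entries and negating the others, so $\nm{F_Q^{-1}}m\le CK\lambda^{-1}$. The same bound is clear for $\#Q=1$. Thus $\nm Xm\le CK^3\lambda^{-1}$ and $X=G^{S\setminus Q}$. Finally, $A-AXA=F-FF_Q^{-1}F$ by \eqref{alg}.\qed

\section{Proof of Lemma \ref{patch}}
We work with matrices on $\Lambda=S^c$. For $y\in\Lambda$ we have $y\notin S_y$. Put $g_y=G^{S_y}\bm e_y$, and let $X$ be the matrix with columns $P_\Lambda g_y$. Since $g_y=0$ on $S_y$ and $Ag_y=\bm e_y$ off $S_y$,
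$$(A_\Lambda X-1)\bm e_y=P_{S_y\setminus S}Ag_y-P_\Lambda AP_{S\setminus S_y}g_y.$$
The sets $S_y\setminus S$ and $S\setminus S_y$ are at least $\ell$ away from $y$. Hence
$$\nm{A_\Lambda X-1}{m'}\le2\nm AmKe^{-(m-m')\ell}\le\tfrac12.$$
So $Y=X(A_\Lambda X)^{-1}$ satisfies $A_\Lambda Y=1$ and $\nm Y{m'}\le2K$. Transposing gives $Y^*A_\Lambda=1$. Then $Y^*=Y^*A_\Lambda Y=Y$, the sums being absolutely convergent. Thus $Y$ is symmetric, hence bounded on $\ell^2(\Lambda)$, and $Y=G^S$.\qed

\section{Proof of Lemma \ref{comp}}
By \eqref{alg}, $(U^S)^*F^{S'}=(U^S)^*AU^{S'}=F^SU^{S'}$. Taking the $(p,q)$ entry and using \eqref{alg} again, we obtain the Green's identity
$$F^S(p,q)-F^{S'}(p,q)=\sum_{y\in S'\setminus S}U^S(y,p)F^{S'}(y,q)-\sum_{y\in S\setminus S'}F^S(y,p)U^{S'}(y,q).$$
It holds in a neighborhood of the given $(\theta,E)$, so it may be differentiated. In both sums $|y-p|\ge\ell$. By \eqref{der}, the absolute values of the first factors sum to at most $CK^3e^{-\ell}$, and the second factors are bounded by $CK^3$. The same holds for their derivatives of order at most two. The Leibniz rule completes the proof.\qed

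\end{document}
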